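\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}

\begin{document}

\title{Set-theoretic solutions of the Yang--Baxter equation, their Hilbert functions and a polylogarithmic Conway--Parker theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

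\begin{abstract}
Let $A=\oplus_{m\geq 0}A_m$ be the structure algebra of a finite non-degenerate set-theoretic solution $(X,r)$ of the Yang--Baxter equation. The dimension of $A_m$ is the number of braid group orbits in $X^m$, and it depends only on the derived rack. The theorem of Conway and Parker classifies the generating orbits once every component of the rack occurs sufficiently often. We prove that a number of occurrences polynomial in $e\log|\G|$ is sufficient, where $\G$ is the permutation group of the rack and $e$ is the largest order of its defining permutations. For bounded $e$ this is optimal up to the degree of the polynomial. It yields an explicit degree from which the Hilbert function of $A$ is a polynomial, and the exact value of $\dim(A_m)$ from that degree on when $\GK(A)=1$. The main tool is a zero-sum theorem for Hurwitz orbits in arbitrary finite groups.
\end{abstract}

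\section{Introduction}

Following a proposal of Drinfeld \cite{Dr}, a set-theoretic solution of the Yang--Baxter equation, or braided set, is a set $X$ with a bijection $r$ of $X^2$ such that $r_1r_2r_1=r_2r_1r_2$ on $X^3$, where $r_1=r\times\id$ and $r_2=\id\times r$. Write $r(x,y)=(\sigma_x(y),\gamma_y(x))$. The solution is non-degenerate if all $\sigma_x$ and $\gamma_y$ are permutations. The generators $X$ and the relations $xy=\sigma_x(y)\gamma_y(x)$ define the structure monoid $M(X,r)$, the structure group $G(X,r)$ and, over a field $K$, the structure algebra $A=A(K,X,r)=K[M(X,r)]$; see \cite{ESS,GIVdB}. This algebra is graded by length, and $\dim(A_m)$ is the number of orbits of the braid group $B_m$ in $X^m$.

Let $(X,r)$ be finite and non-degenerate. If $r^2=\id$, then $A$ has the Hilbert function of a polynomial algebra \cite{GIVdB}. Otherwise much less is known. Ced\'o, Jespers and Okni\'nski \cite{CJO}, answering questions of Gateva-Ivanova \cite{GI}, found the smallest possible values of $\dim(A_2)$ and examined their effect on the growth of $A$. In their principal example, the dihedral quandle of odd prime order $p$, they showed that $\dim(A_m)=2p$ for all $m\geq3$. We ask, for an arbitrary solution, how soon the Hilbert function becomes regular and what its values then are.

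By \cite[Proposition~1.4]{JKV}, the numbers $\dim(A_m)$ do not change when $(X,r)$ is replaced by the derived solution of Soloviev \cite{So}. So one may assume that $r(x,y)=(\sigma_x(y),x)$, in which case we call $(X,r)$ a rack. The orbits in $X$ of the group $\G=\langle\sigma_x\mid x\in X\rangle$ are its components. An element $x_1\cdots x_m$ of $M(X,r)$ is called generating if $\sigma_{x_1},\dots,\sigma_{x_m}$ generate $\G$.

The basic example is a union $X$ of conjugacy classes generating a finite group $H$, with $r(x,y)=(xyx^{-1},x)$ and $\G=H/Z(H)$. The elements of $M(X,r)$ are then the Hurwitz orbits, which index the components of the spaces of branched covers of a disc. The theorem of Conway and Parker says that a generating orbit is determined by its image in $G(X,r)$, the lifting invariant, provided that every class occurs sufficiently often. It was published by Fried and V\"olklein \cite{FV}; for the general form see \cite{Wo}. It is a basic tool in inverse Galois theory and arithmetic statistics \cite{FV,RV,Wo}.

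The classical proof does not say how often is sufficient. It ends with the observation that a sequence of surjections between finite sets eventually consists of bijections. Sharp results exist for particular classes, such as transpositions (Clebsch and Hurwitz) and $3$-cycles \cite{Fr}. Landesman and Levy \cite{LL}, continuing \cite{EVW}, proved stability of all homology groups of Hurwitz spaces with respect to one component $C$. The degree zero case of their theorem is the qualitative form of Theorem~\ref{main} below. All general arguments known to us begin by using the pigeonhole principle to find $e$ equal letters, where $e$ is the order of $\sigma_x$ for $x\in C$. This step already needs about $e|C|$ letters.

Our main result replaces the size of $C$ by a power of $\log|\G|$. We write $\deg_C(w)$ for the number of letters of $w$ that lie in $C$.

\begin{theorem}\label{main}
Let $(X,r)$ be a finite rack and let $C$ be a component. Let $e\geq2$ be an integer such that $\sigma_x^e=\id$ for $x\in C$. Put $\ell=1+\lfloor\log_2|\G|\rfloor$ and
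$$N=\min\{(2^{10}e\ell)^{277},\ 5\ell e^2|C|^2\}.$$
Then, for every $x\in C$ and $j\geq N$, the map $w\mapsto wx$ is a bijection from the generating elements of $M(X,r)$ with $\deg_C=j$ onto those with $\deg_C=j+1$.
\end{theorem}

Nothing is assumed about the other components or the structure of $\G$. The exponent $277$ has not been optimized, but Example~\ref{lower} shows that it cannot be smaller than $1$, even for $e=2$.

We derive two consequences. Corollary~\ref{CP} is the Conway--Parker theorem with this threshold. For example, for classes of involutions generating any finite group $H$, it suffices that each class occurs $(\log|H|)^{O(1)}$ times. Corollary~\ref{hilbert} shows that, for every finite non-degenerate solution, $\dim(A_m)$ is a polynomial in $m$ for $m\geq N\GK(A)$, with $N$ as in Section~\ref{sec-hilbert}. If $\GK(A)=1$, it gives the exact value of $\dim(A_m)$ in this range. For earlier asymptotic results on numbers of Hurwitz orbits see \cite{BM,Se}.

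The proof has two parts. The first is Theorem~\ref{zerosum}: any sequence of at least $(2^{11}e\log_2|G|)^{138}$ elements of order dividing $e$ in a nontrivial finite group $G$ can be braided so that a nonempty initial segment has product $1$. For abelian groups this is a weak form of the classical bound on the Davenport constant \cite{EK}. In general it is false without braiding. The second part, in Section~\ref{sec-cancel}, is a counting argument which turns any bound of this kind into a bound for cancellation.

Several ideas come from elsewhere. Conjugating a block with trivial product is the device of Conway and Parker. Gohm and K\"ostler \cite{GK} observed that braid invariance leads to de Finetti theorems, and we use the entropy proof of the finite de Finetti theorem, as in \cite{BGK}. Lemma~\ref{nu} uses an entropy version of cube doubling \cite{BS}. Lemma~\ref{popular} is a second moment argument of the kind used for spread families \cite{ALWZ,MNSZ}. These steps are proved here in the form in which they are needed.

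\section{Preliminaries}

In this section we fix notation and collect some elementary facts. Let $(X,r)$ be a finite rack and $M=M(X,r)$. The braid relation gives $\sigma_{g(x)}=g\sigma_xg^{-1}$ for $g\in\G$, so $\G$ acts on $M$ letter by letter. For $w=x_1\cdots x_n$ put $\sigma_w=\sigma_{x_1}\cdots\sigma_{x_n}$. The defining relations preserve $\sigma_w$, the degrees $\deg_C(w)$, and the subgroup generated by $\sigma_{x_1},\dots,\sigma_{x_n}$.

\begin{definition}
Let $w=x_1\cdots x_n$ be a word and $I\subseteq\{1,\dots,n\}$. We denote by $w_I$ the subword with positions in $I$. We denote by $w^I$ the word with letters $\tau_i^{-1}(x_i)$, for $i\notin I$ in increasing order, where $\tau_i=\sigma_{w_{I\cap\{i+1,\dots,n\}}}$.
\end{definition}

\begin{lemma}\label{basic}
The following hold in $M$.
\begin{itemize}
\item[(i)] $wy=\sigma_w(y)w$ and $yw=\sigma_y(w)y$, for $w\in M$ and $y\in X$.
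\item[(ii)] $w=w_Iw^I$, for every word $w$ and every set of positions $I$.
\item[(iii)] If $w$ is generating and $\sigma_u=\id$, then $wu=w\,g(u)$ for all $g\in\G$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from the relations. For (ii), move the letters with positions in $I$ to the left, using $xy=y\sigma_y^{-1}(x)$. In (iii), all the elements $g(u)$ are central by (i). If $w=w_1yw_2$ with $y\in X$, then
$$wu=w_1yuw_2=w_1\sigma_y(u)yw_2=w\,\sigma_y(u).$$
Now iterate, using that these $\sigma_y$ generate the finite group $\G$.
\end{proof}

A finite group $G$ is a rack under conjugation, and the orbits of $B_n$ in $G^n$ are called Hurwitz orbits. The braid used in the proof of (ii) depends only on $n$ and $I$. It brings the entries with positions in $I$ to the front without changing them.

A distribution is a probability measure on a finite set. We use the total variation distance
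$$\|\alpha-\beta\|=\tfrac12\sum_t|\alpha(t)-\beta(t)|=\sum_t\max\{\alpha(t)-\beta(t),0\}.$$
It does not increase when a map is applied, and it is subadditive under products and convolutions. Inequalities between measures are meant pointwise. For a measure $\alpha$ on $G$ and $g\in G$, we write $g\alpha$, $\alpha g$ and ${}^g\alpha=g\alpha g^{-1}$ for its translates and conjugate. The $n$-fold product and convolution powers are $\alpha^n$ and $\alpha^{*n}$.

Entropy $H$ and relative entropy $D$ are taken with natural logarithms. We use their standard properties \cite{CT}, including concavity of $H$ and Pinsker's inequality $D(\alpha\,|\,\beta)\geq2\|\alpha-\beta\|^2$. Applying the latter to $\alpha$ and $\beta$ against their average gives
\begin{equation}\label{JS}
H\big(\tfrac12(\alpha+\beta)\big)\geq\tfrac12\big(H(\alpha)+H(\beta)\big)+\tfrac12\|\alpha-\beta\|^2.
\end{equation}

\section{Almost invariant distributions}\label{sec-random}

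In this section we find subsequences with trivial product in random sequences. Let $G$ be a finite group and let $e\geq2$ be an integer. Put
$$\ell=1+\lfloor\log_2|G|\rfloor,\qquad \Lambda=2^{10}e\ell,$$
$$q=\Lambda^2,\quad b=\Lambda^5,\quad k=\Lambda^9,\quad R=\Lambda^{22},\quad \eta=\Lambda^{-20},\quad\varepsilon=\Lambda^{-23}.$$
Throughout the section, $\mu$ is a distribution on $G$ such that
\begin{equation}\label{hyp}
\mu(1)=\tfrac12,\qquad g^e=1\ \mbox{ and }\ \|{}^g\mu-\mu\|\leq\varepsilon\quad\mbox{for all }g\in\supp\mu.
\end{equation}

We first discard some elements, so that each remaining one can be absorbed by a product of remaining elements. The point is to do this without losing the invariance under conjugation.

\begin{lemma}\label{nu}
There is a set $E\subseteq G$, with $1\in E$ and $\mu(E)\geq\frac34$, such that the distribution $\nu$ obtained by conditioning $\mu$ on $E$ has the following properties for every $y\in\supp\nu$.
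\begin{itemize}
\item[(i)] $\|{}^y\nu-\nu\|\leq\eta$.
\item[(ii)] There are distributions $\kappa_1,\dots,\kappa_s\leq4\Lambda\nu$, with $0\leq s<\Lambda$, such that $\alpha=\kappa_1*\cdots*\kappa_s$ satisfies $\|y\alpha-\alpha\|\leq\frac14$.
\end{itemize}
\end{lemma}
\begin{proof}
Say that $F\subseteq G$ absorbs $y$ with error $\theta$ if there are $s<\Lambda$ distributions $\kappa_i\leq4\Lambda\mu$, supported in $F$, whose convolution $\alpha$ satisfies $\|y\alpha-\alpha\|\leq\theta$. The empty convolution is the point mass $\delta_1$. Call $F$ $\theta$-closed if it contains $1$ and absorbs each of its elements with error $\theta$. The set $\{1\}$ is $\theta$-closed, and so is any union of $\theta$-closed sets. Hence there is a largest $\theta$-closed set $E_\theta$, and it increases with $\theta$.

We claim that $\mu(E_\theta)\geq\frac34$ for $\theta\geq\frac18$. A set that properly contains $E_\theta$ has an element that it does not absorb, and this element is not in $E_\theta$. Starting from $G$, remove such elements one at a time. In the reverse order of removal, this lists $G\setminus E_\theta$ as $y_1,y_2,\dots$, where $E_\theta\cup\{y_1,\dots,y_j\}$ does not absorb $y_j$ with error $\theta$.

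Suppose that this list has mass greater than $\frac14$. Cut from the beginning of it $\Lambda$ consecutive portions of mass $1/(4\Lambda)$, dividing the mass of an element between portions where necessary. Normalizing them gives distributions $\lambda_1,\dots,\lambda_\Lambda\leq4\Lambda\mu$. Put
$$\kappa_i=\tfrac12(\delta_1+\lambda_i),\qquad\alpha_0=\delta_1,\qquad\alpha_i=\kappa_i*\alpha_{i-1}.$$
If $y_j\in\supp\lambda_i$, then $\kappa_1,\dots,\kappa_{i-1}$ are supported in $E_\theta\cup\{y_1,\dots,y_j\}$. Therefore $\|y_j\alpha_{i-1}-\alpha_{i-1}\|>\frac18$. By concavity and (\ref{JS}),
$$H(\alpha_i)\geq\sum_y\lambda_i(y)H\big(\tfrac12(\alpha_{i-1}+y\alpha_{i-1})\big)\geq H(\alpha_{i-1})+\tfrac1{128}.$$
Thus $H(\alpha_\Lambda)\geq\Lambda/128>\ln|G|$, which is impossible. The claim follows.

Next put $\Delta=8\Lambda^2\varepsilon$. We show that
\begin{equation}\label{shift}
gE_\theta g^{-1}\subseteq E_{\theta+\Delta}\qquad\mbox{for }g\in\supp\mu.
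\end{equation}
Let $y\in E_\theta$ be absorbed by means of $\kappa_1,\dots,\kappa_s$. Then ${}^g\kappa_i\leq4\Lambda\,{}^g\mu$, so the excess of ${}^g\kappa_i$ over $4\Lambda\mu$ has mass at most $4\Lambda\varepsilon$. Move this excess to the element $1$. We obtain distributions $\kappa_i'\leq4\Lambda\mu$ supported in $gE_\theta g^{-1}$, whose convolution is within $4\Lambda^2\varepsilon$ of ${}^g(\kappa_1*\cdots*\kappa_s)$. They absorb $gyg^{-1}$ with error $\theta+\Delta$. Hence $gE_\theta g^{-1}$ is $(\theta+\Delta)$-closed, which proves (\ref{shift}).

The interval $[\frac18,\frac14]$ contains at least $1/(16\Delta)$ consecutive intervals of length $\Delta$. So there is $\theta\in[\frac18,\frac14]$ with $\mu(E_{\theta+\Delta}\setminus E_\theta)\leq16\Delta$. Take $E=E_\theta$. Part (ii) holds because $\nu\geq\mu$ on $E$. For $g\in\supp\mu$, (\ref{hyp}) and (\ref{shift}) give
$$\|{}^g\nu-\nu\|\leq\tfrac43\big(\varepsilon+\mu(gEg^{-1}\setminus E)\big)\leq\tfrac43(\varepsilon+16\Delta)\leq\eta,$$
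and (i) follows.
\end{proof}

Fix $E$ and $\nu$ as in the lemma, and note that $\frac12\leq\nu(1)\leq\frac23$. We say that an element has length at most $n$ if it is a product of at most $n$ elements of $\supp\nu$ and their inverses. Conjugation by such an element moves $\nu$ by at most $n\eta$. Put $\rho=\nu^{*b}$.

\begin{lemma}\label{absorb}
Let $0\leq j\leq q$ and $c=gyg^{-1}$, where $y\in\supp\nu$ and $g$ has length at most $k-jb$. Then
$$c\rho^{*j}\leq j\rho^{*j}+\omega$$
for a nonnegative measure $\omega$ of mass at most $2^{-j}$. The same holds for $\rho^{*j}c$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{half}
\|c\rho-\rho\|\leq\tfrac12\quad\mbox{and}\quad\|\rho c-\rho\|\leq\tfrac12.
\end{equation}
Let $\kappa\leq4\Lambda\nu$ be a distribution, let $f=\kappa/\nu$, and let $b/2\leq a\leq b$. In a sequence with distribution $\nu^a$, replace an entry chosen uniformly at random by an independent entry with distribution $\kappa$. The resulting distribution has density $\frac1a\sum_if(z_i)$ with respect to $\nu^a$. This density has variance at most $4\Lambda/a$, so the two distributions are within $\sqrt{\Lambda/a}$ of each other.

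Moving the new entry to the front of the product conjugates the preceding entries by an element of length at most one. This changes their distribution by at most $a\eta$. Hence
$$\|\nu^{*a}-\kappa*\nu^{*(a-1)}\|\leq\sqrt{\Lambda/a}+a\eta\leq2\Lambda^{-2}.$$
Apply this successively to the distributions $\kappa_1,\dots,\kappa_s$ given for $y$ by Lemma~\ref{nu}(ii). We get $\|\rho-\alpha*\nu^{*(b-s)}\|\leq2/\Lambda$, and therefore $\|y\rho-\rho\|\leq\frac14+4/\Lambda$. Moreover, $\|\rho y-y\rho\|\leq b\eta$ and $\|{}^g\rho-\rho\|\leq kb\eta=\Lambda^{-6}$. This proves (\ref{half}).

We now use induction on $j$, the case $j=0$ being trivial. Put $u(t)=\max\{\rho(t)-\rho(ct),0\}$. Then $u\leq\rho$, the mass of $u$ is at most $\frac12$ by (\ref{half}), and $c\rho\leq\rho+\sum_tu(t)\delta_{ct}$. Thus
$$c\rho^{*j}\leq\rho^{*j}+\sum_tu(t)\,t\,(t^{-1}ct)\rho^{*(j-1)}.$$
If $u(t)\neq0$, then $t$ has length at most $b$, so the induction hypothesis applies to $t^{-1}ct$. The sum is therefore at most $(j-1)\rho^{*j}$ plus a measure of mass at most $\frac12\cdot2^{-(j-1)}$. The proof for $\rho^{*j}c$ is symmetric.
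\end{proof}

Let $Z=(Z_1,\dots,Z_k)$ have distribution $\nu^k$. Write $\pi(z)=z_1\cdots z_k$, and let $p=\nu^{*k}$ be the distribution of $\pi(Z)$. For $z\in(\supp\nu)^k$ and $J\subseteq\{1,\dots,k\}$, let $p_{z,J}$ be the distribution of $\pi(Z)$ given that $Z_i=z_i$ for all $i\in J$.

\begin{definition}
A sequence $z\in(\supp\nu)^k$ is spread if $z\neq(1,\dots,1)$ and
\begin{equation}\label{spread}
p_{z,J}(\pi(z))\leq(4q)^{|J|}\,p(\pi(z))\qquad\mbox{for all }J.
\end{equation}
An element $t\in\supp p$ is popular if $\Prob(Z\mbox{ is spread}\mid\pi(Z)=t)\geq\frac12$.
\end{definition}

\begin{lemma}\label{typical}
The probability that $\pi(Z)$ is not popular is at most $2/\Lambda$.
\end{lemma}
\begin{proof}
It is enough to show that $Z$ fails to be spread with probability at most $1/\Lambda$. Let $1\leq|J|\leq\Lambda$, let $h=\max J$, and put $J'=J\setminus\{h\}$. Since $k=\Lambda^2qb$, some interval of $qb$ positions is disjoint from $J$.

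Fix all entries outside this interval. In the product, move $z_h$ next to the interval. This replaces $z_h$ by its conjugate under an element of length at most $k-qb$. Apply Lemma~\ref{absorb} with $j=q$, and then average over the entries outside the interval whose positions are not in $J$. We find that $p_{z,J}$ is at most $q$ times the corresponding distribution with $z_h$ replaced by $1$, plus a measure $\omega$ of mass at most $2^{-q}$. As $\nu(1)\geq\frac12$, it follows that
$$p_{z,J}\leq2q\,p_{z,J'}+\omega.$$
If $p_{z,J}(t)>4q\,p_{z,J'}(t)$, then $p_{z,J}(t)\leq2\omega(t)$. Consequently,
$$\Prob\big(p_{Z,J}(\pi(Z))>4q\,p_{Z,J'}(\pi(Z))\big)\leq2^{1-q}.$$
There are at most $k^\Lambda$ such sets $J$. If none of these events occurs, then (\ref{spread}) holds for $|J|\leq\Lambda$, by induction on $|J|$.

For $|J|>\Lambda$, inequality (\ref{spread}) holds whenever $p(\pi(Z))\geq2^{-\Lambda}$. This fails with probability at most $|G|2^{-\Lambda}$. Altogether, $Z$ fails to be spread with probability at most
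$$k^\Lambda2^{1-q}+2^{\ell-\Lambda}+(2/3)^k\leq1/\Lambda,$$
as required.
\end{proof}

\begin{lemma}\label{popular}
Let $t$ be popular. With probability at least $\frac16$, a sequence of $4qk^2$ independent entries with distribution $\nu$ has a subsequence with product $t$ whose entries are not all equal to $1$.
\end{lemma}
\begin{proof}
Divide the sequence into $k$ consecutive intervals of length $a=4qk$. Let $S$ be the number of ways of choosing one entry from each interval so as to obtain a spread sequence with product $t$. Put
$$\beta=\Prob(Z\mbox{ is spread and }\pi(Z)=t)\geq p(t)/2.$$
Then $\mathbb{E}(S)=a^k\beta$. Consider two choices that select the same position in exactly the intervals indexed by $J$. By (\ref{spread}), the probability that both are counted by $S$ is at most $\beta(4q)^{|J|}p(t)$. Hence
$$\mathbb{E}(S^2)\leq a^k\sum_Ja^{k-|J|}\beta(4q)^{|J|}p(t)=a^{2k}\beta p(t)(1+1/k)^k\leq3a^{2k}\beta p(t).$$
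By the Cauchy--Schwarz inequality, $\Prob(S>0)\geq\beta/(3p(t))\geq\frac16$.
\end{proof}

The hypothesis $g^e=1$ is used only in the next lemma.

\begin{lemma}\label{torsion}
There are popular elements $t_1,\dots,t_e$ such that $t_e\cdots t_1=1$.
\end{lemma}
\begin{proof}
For $0\leq j\leq e$ put $S_j=Z_1^jZ_2^j\cdots Z_k^j$, so that $S_0=S_e=1$. The elements $T_j=S_jS_{j-1}^{-1}$ satisfy $T_e\cdots T_1=1$. Fix $1\leq j\leq e$, and put
$$g_i=Z_1^{j-1}\cdots Z_i^{j-1},\qquad U_i=g_{i-1}Z_ig_{i-1}^{-1},$$
with $g_0=1$. Induction on $i$ gives $Z_1^j\cdots Z_i^j=U_1\cdots U_ig_i$. Thus $T_j=U_1\cdots U_k$.

Given $Z_1,\dots,Z_{i-1}$, the distribution of $U_i$ is the conjugate of $\nu$ by $g_{i-1}$, which is within $ek\eta$ of $\nu$. Therefore the distribution of $(U_1,\dots,U_k)$ is within $ek^2\eta$ of $\nu^k$. By Lemma~\ref{typical}, the probability that some $T_j$ is not popular is at most $e(2/\Lambda+ek^2\eta)<1$.
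\end{proof}

\begin{proposition}\label{random}
Assume (\ref{hyp}). With probability at least $\frac13$, a sequence with distribution $\mu^R$ has a nonempty subsequence with product $1$ and with no entry equal to $1$.
\end{proposition}
\begin{proof}
Since $\mu(E)\geq\frac34$, Markov's inequality shows that, with probability at least $\frac23$, at least $R/4$ entries lie in $E$. Given their positions, these entries are independent with distribution $\nu$.

We have $R/4\geq6e^2\cdot4qk^2$. So these entries contain $e$ consecutive groups, each consisting of $6e$ intervals of length $4qk^2$. Let $t_1,\dots,t_e$ be as in Lemma~\ref{torsion}. Apply Lemma~\ref{popular} to look for $t_e$ in the first group, for $t_{e-1}$ in the second, and so on. The probability of failing in some group is at most $e(5/6)^{6e}\leq\frac12$. If all groups succeed, concatenate the subsequences and delete the entries equal to $1$.
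\end{proof}

\section{Hurwitz orbits and trivial products}

In this section we pass from random sequences to arbitrary ones. We keep the constants of Section~\ref{sec-random}.

\begin{theorem}\label{zerosum}
Let $G$ be a finite group and let $x_1,\dots,x_n\in G$ satisfy $x_i^e=1$. If $n\geq\Lambda^{138}$, then the Hurwitz orbit of $(x_1,\dots,x_n)$ contains a sequence $(z_1,\dots,z_n)$ with $z_1\cdots z_j=1$ for some $j\geq1$.
\end{theorem}
\begin{proof}
By Lemma~\ref{basic}(ii), it is enough to find an element of the orbit that has a nonempty subsequence with product $1$. We may assume that all $x_i\neq1$.

Let $(Y_1,\dots,Y_n)$ be uniformly distributed on the orbit. Its distribution is invariant under $B_n$. Hence, for $i_1<\dots<i_s$, the sequences $(Y_{i_1},\dots,Y_{i_s})$ and $(Y_1,\dots,Y_s)$ have the same distribution. It follows that the conditional entropies
$$h_j=H(Y_{j+1}\mid Y_1,\dots,Y_j)$$
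form a non-increasing sequence in $[0,\ln|G|]$. Put $T=\Lambda^{115}$. Since $n>RT$, there is $j\leq R(T-1)$ with $h_j-h_{j+R}\leq(\ln|G|)/T$.

Condition on a value of $(Y_1,\dots,Y_j)$, and let $P$ be the conditional distribution of $(Y_{j+1},\dots,Y_{j+R})$. It is invariant under $B_R$, and all its one-coordinate marginals equal the same distribution $\mu_0$. By the chain rule, the average of $D(P\,|\,\mu_0^R)$ over the values of $(Y_1,\dots,Y_j)$ is
$$\sum_{i=0}^{R-1}(h_j-h_{j+i})\leq\frac{R\ln|G|}{T}\leq2^{-11}\Lambda^{-92}.$$
Fix a value for which $D(P\,|\,\mu_0^R)$ is at most this average. Pinsker's inequality gives
$$\|P-\mu_0^R\|\leq\varepsilon^2/16.$$

The marginal of $P$ on the first two coordinates is invariant under $(x,y)\mapsto(xyx^{-1},x)$. So this map moves $\mu_0^2$ by at most $\varepsilon^2/8$, that is,
$$\sum_g\mu_0(g)\,\|{}^g\mu_0-\mu_0\|\leq\varepsilon^2/8.$$
The elements $g$ with $\|{}^g\mu_0-\mu_0\|>\varepsilon/2$ therefore have total mass at most $\varepsilon/4$. Let $\mu_1$ be $\mu_0$ conditioned on the remaining elements. Then $\|\mu_1-\mu_0\|\leq\varepsilon/4$. Hence $\|{}^g\mu_1-\mu_1\|\leq\varepsilon$ for all $g\in\supp\mu_1$, and
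$$\|P-\mu_1^R\|\leq\varepsilon^2/16+R\varepsilon/4<\tfrac13.$$

The elements of $\supp\mu_1$ are conjugates of the $x_i$. Thus $\mu=\frac12(\delta_1+\mu_1)$ satisfies (\ref{hyp}). A sequence with distribution $\mu^R$ is obtained from one with distribution $\mu_1^R$ by replacing each entry by $1$, independently with probability $\frac12$. By Proposition~\ref{random}, the sequences having a nonempty subsequence with product $1$ have $\mu_1^R$-measure at least $\frac13$. So they have positive $P$-measure, and the result follows.
\end{proof}

\begin{remark}{\rm
Braiding is essential in Theorem~\ref{zerosum}. Consider the $p-1$ involutions $z\mapsto i-z$ of $\Z/(p)$, for $i=1,\dots,p-1$ in this order, where $p$ is an odd prime. No nonempty subsequence has trivial product, because an alternating sum of an even number of increasing terms has absolute value strictly between $0$ and $p$. The dependence on $e$ is also needed, as a cyclic group of order $e$ shows.}
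\end{remark}

\begin{corollary}\label{central}
In the notation of Theorem~\ref{main}, put $m=\min\{(2^{10}e\ell)^{138},e|C|\}$. Every word of length $m$ in $C$ is equal in $M(X,r)$ to a word in $C$ of the form $uv$, where $u$ is nonempty and $\sigma_u=\id$.
\end{corollary}
\begin{proof}
The map $x\mapsto\sigma_x$ is compatible with the braid group actions, so Theorem~\ref{zerosum} gives the first bound. Among $e|C|$ letters there are $e$ equal ones, and Lemma~\ref{basic}(ii) gives the second.
\end{proof}

\section{Cancellation in the structure monoid}\label{sec-cancel}

In this section we prove Theorem~\ref{main}. Fix the component $C$, and let $m\geq2$ be as in Corollary~\ref{central}. Let $Q$ be the monoid generated by $C$ with the relations
$$xy=\sigma_x(y)x\qquad\mbox{and}\qquad u=g(u),$$
where $x,y\in C$, $g\in\G$, and $u$ runs through the words in $C$ of length at most $m$ with $\sigma_u=\id$. Let $Q_j$ be the set of its elements of length $j$, and put $a_j=|Q_j|$. By Lemma~\ref{basic}(iii), $Q$ acts by right multiplication on the set of generating elements of $M=M(X,r)$.

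Let $w\in Q$ have length at least $m$, and let $x\in C$. By Corollary~\ref{central}, $w=uv=g(u)v$ for all $g\in\G$, with $u$ nonempty. Since $\G$ is transitive on $C$, we get $w=xw'=\sigma_x(w')x$ for some $w'$. By induction,
\begin{equation}\label{div}
Q_{j+s}=cQ_j=Q_jc\qquad\mbox{for all }j\geq m\mbox{ and }c\in Q_s.
\end{equation}
In particular, $a_j$ is non-increasing for $j\geq m$. The next lemma shows that it cannot decrease slowly.

\begin{lemma}\label{halve}
If $j\geq m$ and $a_{j+3m}<a_{j+2m}$, then $a_{j+4m}\leq a_j/2$.
\end{lemma}
\begin{proof}
Choose $u\in Q_m$, $c_0\in Q_{2m}$ and $v\in Q_{3m}$. Right multiplication by $u$ is not injective on $Q_{j+2m}=Q_jc_0$. So there are $p,p'\in Q_j$ with
$$pc_0\neq p'c_0\qquad\mbox{and}\qquad pc_0u=p'c_0u.$$
By (\ref{div}), every element of $Q_{j+m}$ has the form $pc$ with $c\in Q_m$. Since $c_0\in cQ_m$, we have $pc\neq p'c$. Since $cv\in Q_{4m}=c_0uQ_m$, we have $pcv=p'cv$. Thus right multiplication by $v$ maps $Q_{j+m}$ onto $Q_{j+4m}$, and every fibre has at least two elements. Hence $a_{j+4m}\leq a_{j+m}/2\leq a_j/2$.
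\end{proof}

\begin{proposition}\label{Qcancel}
If $j\geq4m^2\ell$ and $y\in C$, then right multiplication by $y$ is a bijection from $Q_j$ onto $Q_{j+1}$.
\end{proposition}
\begin{proof}
We have $1\leq a_m\leq|C|^m\leq|\G|^m<2^{m\ell}$. So the hypothesis of Lemma~\ref{halve} fails for one of the values $m+4ms$, with $0\leq s<m\ell$. This gives $i\geq m$ such that
$$a_i=a_{i+m}\qquad\mbox{and}\qquad i+m\leq4m^2\ell.$$
By (\ref{div}), all left and right multiplications between $Q_i,\dots,Q_{i+m}$ are bijective.

Fix $x\in C$. For $z\in C$ define a permutation $p\mapsto p\cdot z$ of $Q_i$ by the equation $x(p\cdot z)=pz$. Extending this notation to words, we have
\begin{equation}\label{action}
x^s(p\cdot u)=pu\qquad\mbox{for every word $u$ of length $s$.}
\end{equation}
Left multiplication by $x^s$ is injective on $Q_i$ for $s\leq m$, and the defining relations of $Q$ have length at most $m$. Therefore we have defined an action of $Q$ on $Q_i$ by permutations.

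Let $w,w'\in Q_j$ satisfy $wy=w'y$. Choose $p\in Q_i$ and $v\in Q_{j-i-m}$. By (\ref{div}), $w=vpu$ and $w'=vpu'$ with $u,u'\in Q_m$. As $vpuy=vpu'y$, the elements $u$ and $u'$ induce the same permutation of $Q_i$. Now (\ref{action}) gives $pu=pu'$, so $w=w'$. Surjectivity follows from (\ref{div}).
\end{proof}

To return to $M$, we show that its generating elements have a presentation over $Q$ in small degrees. Put $L=2\ell+2$. For $j\geq L$, consider the pairs $(p,v)$, where $p\in M$ is generating, $\deg_C(p)\leq L$ and $v\in Q_{j-\deg_C(p)}$. Let $F_j$ be the set of their classes under the equivalence generated by
\begin{equation}\label{tensor}
(py,v)\sim(p,yv),\qquad\mbox{where $p$ is generating, $\deg_C(p)<L$ and $y\in C$.}
\end{equation}

\begin{lemma}\label{present}
The map $(p,v)\mapsto pv$ induces a bijection from $F_j$ onto the set of generating elements of $M$ with $\deg_C=j$.
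\end{lemma}
\begin{proof}
We construct the inverse. Let $w=x_1\cdots x_n$ be a generating word with $\deg_C(w)=j$. Call a set $I$ of positions admissible if it contains every position whose letter is not in $C$, the word $w_I$ is generating, and $\deg_C(w_I)\leq L$. Every generating subset of $\G$ contains a generating subset with fewer than $\ell$ elements. So admissible sets exist, and each of them contains an admissible set $I$ with $\deg_C(w_I)\leq\ell$. Let $\Phi(w,I)\in F_j$ be the class of $(w_I,w^I)$.

Suppose that $I$ and $I'=I\cup\{i\}$ are admissible, with $i\notin I$. Let $y=\tau_i^{-1}(x_i)\in C$ be the letter of $w^I$ coming from position $i$. Then $w_{I'}=w_Iy$ in $M$. For $h\notin I'$, passing from $I$ to $I'$ replaces $\tau_h$ by $\tau_h\sigma_y$ if $h<i$, and leaves it unchanged if $h>i$. Hence moving $y$ to the front of $w^I$ gives $w^I=yw^{I'}$ in $Q$. By (\ref{tensor}), $\Phi(w,I)=\Phi(w,I')$. The union of two admissible sets with $\deg_C(w_I)\leq\ell$ is admissible. It follows that $\Phi(w,I)$ is independent of $I$, and we denote it by $\Phi(w)$.

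Let $w'$ be obtained from $w$ by applying $r$ at the positions $i,i+1$. Choose an admissible set $I$ for $w$ that contains both positions. Then $w_I=w'_I$ in $M$, and the words $w^I$ and $(w')^I$ coincide. So $\Phi(w)=\Phi(w')$, and $\Phi$ is defined on elements of $M$.

Finally, $w_Iw^I=w$ by Lemma~\ref{basic}(ii). Conversely, taking for $I$ the positions of $p$ shows that $\Phi(pv)$ is the class of $(p,v)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
We have $4m^2\ell+L\leq5m^2\ell\leq N$. Let $j\geq N$. In every pair that defines $F_j$, and in every relation (\ref{tensor}), the element $v$ has length at least $j-L\geq4m^2\ell$. By Proposition~\ref{Qcancel}, the map $(p,v)\mapsto(p,vx)$ is a bijection from the pairs defining $F_j$ onto those defining $F_{j+1}$. For the same reason, it is a bijection on the relations (\ref{tensor}). Hence it induces a bijection $F_j\rightarrow F_{j+1}$. Under Lemma~\ref{present}, this is right multiplication by $x$.
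$\qed$

\section{Hilbert functions and some examples}\label{sec-hilbert}

In this section we derive the consequences announced in the introduction. For a finite rack $(X,r)$, let $e$ be the maximum of $2$ and the orders of the permutations $\sigma_x$. Put $\ell=1+\lfloor\log_2|\G|\rfloor$ and
$$N=\min\{(2^{10}e\ell)^{277},\ 5\ell e^2|X|^2\}.$$
A subrack is a nonempty subset $Y$ such that $\sigma_y(Y)=Y$ for all $y\in Y$. Its permutation group is a quotient of a subgroup of $\G$. So the conclusion of Theorem~\ref{main} holds with this $N$ for every component of every subrack.

If the components of $X$ are $C_1,\dots,C_s$, then the degrees $\deg_{C_i}$ identify the abelianization of $G(X,r)$ with $\Z^s$. Hence the elements of a given multidegree form a coset of the commutator subgroup $G(X,r)'$.

\begin{corollary}\label{CP}
Let $(X,r)$ be a finite rack and let $n_1,\dots,n_s\geq N$. The natural map $\phi\colon M(X,r)\rightarrow G(X,r)$ is a bijection from the generating elements of multidegree $(n_1,\dots,n_s)$ onto the group elements of that multidegree. In particular, there are exactly $|G(X,r)'|$ generating braid group orbits of that multidegree.
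\end{corollary}
\begin{proof}
The element $\zeta=\prod_{x\in X}x^{|\G|}$ is central in $M(X,r)$ and is divisible by every letter. So $G(X,r)$ is the localization of $M(X,r)$ at $\zeta$. If $\phi(w)=\phi(w')$, then $w\zeta^t=w'\zeta^t$ for some $t$, and Theorem~\ref{main} gives $w=w'$.

Generating elements of the given multidegree exist, because $N\geq\ell$. Let $w$ be one of them, and let $y,z$ lie in the same component. By Theorem~\ref{main}, $wy=w'z$ for a generating element $w'$ of the same multidegree. Thus the image is stable under right multiplication by the elements $\phi(y)\phi(z)^{-1}$. These elements form a set that is closed under conjugation and inversion and generates $G(X,r)'$. Hence the image is the whole coset.
\end{proof}

Suppose that $X$ is a union of conjugacy classes generating a finite group $H$. A sequence that meets every class is generating exactly when it generates $H$. So Corollary~\ref{CP} is the Conway--Parker theorem with the threshold $N$.

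\begin{corollary}\label{hilbert}
Let $(X,r)$ be a finite non-degenerate braided set, let $K$ be a field, and let $A=A(K,X,r)$. Let $N$ be the number attached above to the derived rack $(X,r')$, and let $d$ be the largest number of components of a subrack of $(X,r')$. Then $\GK(A)=d$. For $m\geq dN$, the dimension of $A_m$ is a polynomial in $m$ with leading term
$$\frac{m^{d-1}}{(d-1)!}\sum_Y|G(Y,r')'|,$$
where $Y$ runs through the subracks with $d$ components. In particular, if $\GK(A)=1$, then
$$\dim(A_m)=\sum_Y|G(Y,r')'|\qquad\mbox{for all }m\geq N,$$
where $Y$ runs through all subracks.
\end{corollary}
\begin{proof}
By \cite[Proposition~1.4]{JKV}, there is a length preserving bijection between $M(X,r)$ and $M(X,r')$. So we may assume that $r=r'$.

The subrack generated by the letters of a nonempty word depends only on the corresponding element of $M(X,r)$. The elements for which this subrack is $Y$ correspond bijectively to the generating elements of $M(Y,r)$ that have positive degree in every component of $Y$. Let $s(Y)$ be the number of these components, and let $f_Y(n)$ be the number of such elements of multidegree $n=(n_1,\dots,n_{s(Y)})$. By Theorem~\ref{main}, $f_Y(n)$ is unchanged when each $n_i$ is replaced by $\min\{n_i,N\}$. Therefore
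$$\sum_{m\geq0}\dim(A_m)t^m=1+\sum_Y\ \sum_{n\in\{1,\dots,N\}^{s(Y)}}\frac{f_Y(n)\,t^{n_1+\dots+n_{s(Y)}}}{(1-t)^{|\{i\,\mid\, n_i=N\}|}}.$$
In each summand, the coefficient of $t^m$ is a polynomial in $m$ for $m\geq dN$. A pole of order $d$ occurs only for $s(Y)=d$ and $n=(N,\dots,N)$. In that case $f_Y(n)=|G(Y,r)'|$, by Corollary~\ref{CP}. All the assertions follow.
\end{proof}

\begin{example}
Let $X=\Z/(n)$, with $n$ odd and $\sigma_x(y)=2x-y$. Then $\dim(A_m)=n\tau(n)$ for all $m\geq(2^{11}(2+\log_2n))^{277}$, where $\tau(n)$ is the number of divisors of $n$.
\end{example}
\begin{proof}
Here $e=2$ and $|\G|\leq2n$. The subracks are the cosets of the subgroups of $\Z/(n)$, and each has one component. In $G(Y,r)$ the squares of the generators are central and equal. The quotient by this common square is dihedral of order $2|Y|$, so $|G(Y,r)'|=|Y|$. By Corollary~\ref{hilbert}, the cosets of each subgroup together contribute $n$.
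\end{proof}

For a prime $n=p$ this is the value $2p$ found in \cite{CJO}, where it is shown to be attained already for $m=3$. Our last example shows that in general the threshold must grow at least like $\log|\G|$.

\begin{example}\label{lower}
For every $s\geq1$ there is a rack with one component, $e=2$ and $|\G|=2\cdot3^s$, for which the conclusion of Theorem~\ref{main} fails at $j=s$.
\end{example}
\begin{proof}
Let $X=(\Z/(3))^s$ and $\sigma_x(y)=2x-y$. A word is generating exactly when its letters span $X$ as an affine space. So there are generating words of length $s+1$, but none of length $s$.
\end{proof}

\begin{remark}{\rm
We do not know whether the threshold in Theorem~\ref{main} can be taken linear in $\log|\G|$, nor whether a polylogarithmic threshold independent of $e$ exists. The second question needs a different method, since Theorem~\ref{zerosum} is false without the dependence on $e$. On the other hand, Section~\ref{sec-cancel} gives the threshold $5m^2\ell$ for any $m\geq2$ that has the property stated in Corollary~\ref{central}.}
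\end{remark}

\end{document}
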